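\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\par\noindent{\em Proof}.}{\hfill$\Box$\par\medskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Finite dimensionality in the sense of \\ Mumford and of Kimura}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{intro}

We work over an algebraically closed field $k$ of characteristic $0$.
For a smooth projective variety $X$, the symbol $A^i(X)$ stands for
its Chow group in codimension $i$ with rational coefficients, and
$M(X)=(X,\Delta_X,0)$ for its contravariant Chow motive \cite{Sch}.
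The unit motive is $1$, the Lefschetz motive is $\LL$, and $f^t$ is
the transpose of a correspondence $f$. A cycle is {\it homologically
trivial} if its $\ell$-adic class vanishes. This property is
unaffected by extensions of algebraically closed fields, and over
$\C$ it can be tested in Betti cohomology.

Guletski\u\i{} and Pedrini proved that, for a surface $X$ with
$p_g=0$, the motive $M(X)$ is finite dimensional in Kimura's sense
exactly when the group of $0$-cycles is finite dimensional in
Mumford's sense, that is, when $X$ satisfies Bloch's Conjecture
\cite[Theorem 27]{GP}.

The proofs known to us use unrelated tools for the two implications.
To go from the motive to $0$-cycles, one applies Kimura's nilpotence
theorem, either to Murre's decomposition of $M(X)$
\cite{Mu,Kim,KMP} or to a cohomological decomposition of the
diagonal \cite[Ch.~3]{V2}. To go back, one starts from Roitman's
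theorem that a finite dimensional group of $0$-cycles is supported on
a curve (\cite{Ro}, \cite[1.6]{J}, \cite[Ch.~10]{V1}). One then uses
the decomposition of Bloch and Srinivas \cite{BS}, and Kimura's
theorems on motives of curves and on direct summands.

Here both implications come from one kind of calculation. Write
$\Delta_X=\gamma+\eps$, where $\gamma$ factors through a curve and
$\eps$ is homologically trivial. Either finiteness hypothesis forces
a sum of products of correspondences, indexed by graphs, to vanish.
A graph with a circuit contributes a trace, which is zero. The other
graphs add up to a nonzero multiple of a power of a single
correspondence. It follows that $\gamma$ is invertible, and this
gives both finiteness properties.

The new step is Proposition \ref{key}. It passes from Mumford's
condition straight to the nilpotence of $\eps$, so that Roitman's
theorem is no longer needed. A similar expansion proves finite
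dimensionality for curves without the projective bundle structure on
their symmetric powers. We also do without the Picard and Albanese
projectors, and we need nilpotence only for motives of one parity.
No theorem on finite dimensional motives or on the representability
of $0$-cycles is assumed.

One point of the statement needs care. The proof of the converse in
\cite{GP} rests on \cite{BS}, and so requires the hypothesis on
$0$-cycles over a universal domain. We make this explicit. If $k$
has infinite transcendence degree over $\Q$, for example $k=\C$, we
obtain the theorem word for word. For smaller $k$ we obtain the
direct implication word for word, and the converse with the
hypothesis taken over a universal domain. Neither our argument nor
that of \cite{GP} derives the converse from the $k$-points alone for
such $k$; see Remark \ref{small}.

Section \ref{defs} contains the definitions and the classical facts
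that we use. Section \ref{motives} proves what we need about finite
dimensional motives. Section \ref{surfaces} treats surfaces and ends
with the proof of the main result, Theorem \ref{main}.

\section{The conditions of Kimura, Mumford and Bloch}
\label{defs}

The symmetric group $\Sigma_n$ acts on $M^{\otimes n}$ for any motive
$M$. The images of the antisymmetrizer and of the symmetrizer are
$\wedge^nM$ and $S^nM$.

\begin{definition}
{\rm \cite{Kim} A motive $M$ is {\it even} if $\wedge^nM=0$ for some
$n$, and {\it odd} if $S^nM=0$ for some $n$. It is {\it finite
dimensional} if $M=M_+\oplus M_-$ with $M_+$ even and $M_-$ odd.}
\end{definition}

The powers of $\LL$ are even. Being even, or being odd, clearly passes
to Tate twists and to direct summands. It passes to finite sums by
the binomial formulas for $\wedge^n$ and $S^n$.

For a connected smooth projective surface $X$, let $A^2(X)_0$ be the
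group of $0$-cycles of degree $0$. Let $T(X)$ be the kernel of the
Albanese map $A^2(X)_0\to Alb(X)\otimes\Q$. Bloch's Conjecture
\cite{B} is the assertion that $T(X)=0$ when $p_g=0$.

\begin{definition}
{\rm \cite{Mum} The group $A^2(X)_0$ is {\it finite dimensional} if,
for some $n$, each of its elements can be written as
$a_1+\dots+a_n-b_1-\dots-b_n$ with points $a_j,b_j$ of $X$.}
\end{definition}

By a {\it universal domain} we mean an algebraically closed field of
infinite transcendence degree over $\Q$.

We use intersection theory \cite{Ful}, resolution of singularities,
and the basic properties of Picard and Albanese varieties. We also
use the following classical facts, in which $Z$ is smooth and
projective.

\begin{enumerate}
\item[(a)] Over $\C$, every rational Hodge class in $H^2(Z)$ is the
class of a $\Q$-divisor. A Hodge class in the image of a morphism of
polarizable rational Hodge structures lifts to a Hodge class. The
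N\'eron--Severi group does not change under an extension of
algebraically closed fields.

\item[(b)] If $C$ is a smooth hyperplane section of a surface $X$,
then the Gysin maps $H^1(C)\to H^3(X)$ and $H^2(C)\to H^4(X)$ are
surjective, and so is $J(C)\to Alb(X)$.

\item[(c)] The homologically trivial classes in $A^1(Z)$ form the
group $Pic^0(Z)\otimes\Q$. A self-correspondence of degree $0$ which
is zero on $H^1(Z)$ is zero on this group.

\item[(d)] Any extension of the ground field is injective on Chow
groups with rational coefficients \cite[Appendix to Lecture 1]{B}.
\end{enumerate}

\section{Finite dimensional motives and nilpotence}
\label{motives}

We name the factors of a product of varieties by variables. Thus
$f(x,y)$ is the pull-back of a correspondence $f$ from the factors
named $x$ and $y$, and $\int dx$ is push-forward along the factor
named $x$. Composition reads $(g\circ f)(x,z)=\int f(x,y)g(y,z)\,dy$.
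If $f$ is a homologically trivial endomorphism of $M(X)$ and $r\ge1$,
then
\begin{align}
\int f(x_0,x_1)f(x_1,x_2)\cdots f(x_{r-1},x_r)\,dx_1\cdots dx_{r-1}
 &=f^r(x_0,x_r), \label{path}\\
\int f(x_1,x_2)f(x_2,x_3)\cdots f(x_r,x_1)\,dx_1\cdots dx_r
 &=\deg(f^r\cdot\Delta_X)=0. \label{circuit}
\end{align}
Here $f^r$ is the $r$-fold composite. View each factor $f(x,y)$ as an
edge joining $x$ to $y$. Products in disjoint sets of variables are
integrated separately. So {\it a path gives a power of $f$, and a
circuit which is a connected component makes the whole integral
zero}.

The next lemma and its proof are due to Kimura \cite[7.2]{Kim}.

\begin{lemma}
\label{nil}
Let $M$ be an even or odd direct summand of $M(X)$. Every
homologically trivial endomorphism $f$ of $M$ is nilpotent.
\end{lemma}

\begin{pf}
Regard $f$ as a cycle on $X\times X$. For some $n$, and for $\chi$
the sign or the trivial character, we have
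$$
\sum_{\sigma\in\Sigma_n}\chi(\sigma)\prod_{i=1}^nf(x_i,y_{\sigma(i)})=0 .
$$
Restrict to $y_i=x_i$ for $2\le i\le n$, and integrate over
$x_2,\dots,x_n$. A cycle of $\sigma$ not containing $1$ gives a
circuit, so only the $n$-cycles contribute. They all have the same
sign, and each gives $f^n$. Hence $(n-1)!\,f^n=0$.
\end{pf}

\begin{corollary}
\label{unit}
If $M(X)$ is finite dimensional, then every endomorphism of $M(X)$
homologous to the identity is invertible.
\end{corollary}

\begin{pf}
Write it as a matrix
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ on
$M_+\oplus M_-$. By Lemma \ref{nil}, $a$ is invertible. Since
$d-ca^{-1}b$ is homologous to the identity of $M_-$, it is invertible
too. Hence so is the matrix.
\end{pf}

Let $C$ be a connected smooth projective curve of genus $g$ with a
point $o$, and put $\pi=\Delta_C-o\times C-C\times o$. This is a
projector with $\pi^t=\pi$ and $\int\pi(x,y)\,dx=0$. We have
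$M(C)=1\oplus M_1(C)\oplus\LL$, where $M_1(C)=(C,\pi,0)$.

The following is Kimura's theorem \cite[4.2]{Kim}. The idea of
comparing $S^NM_1(C)$ with the motive of the Jacobian goes back to
Shermenev; see \cite{Ku}.

\begin{proposition}
\label{curve}
$S^NM_1(C)=0$ for $N>2g$.
\end{proposition}

\begin{pf}
Let $J$ be the Jacobian, and let $u:C^N\to J$ send $(x_i)$ to
$\sum(x_i-o)$. Let $\wp\in A^1(C\times J)$ be the class of the
Poincar\'e bundle which is trivial on $o\times J$. By the seesaw
principle, $(1\times u)^*\wp=\sum_i\pi(y,x_i)$. Put
$$
b=\prod_{j=1}^N\wp(y_j,w)\in A^N(C^N\times J),\qquad
a=\pi^{\otimes N}\circ u^* .
$$
Then
$$
a\circ b=\int\prod_{j=1}^N\Big(\sum_{i=1}^N\pi(y_j,x_i)\Big)
\prod_{i=1}^N\pi(x_i,z_i)\,dx_1\cdots dx_N .
$$
Expand the first product. A term of it which omits some $x_i$
contributes zero, because $\int\pi(x_i,z_i)\,dx_i=0$. The other terms
correspond to permutations. So $a\circ b=N!\,s$, where $s=s^t$ is the
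projector defining $S^NM_1(C)$. Therefore
$$
(N!)^2s=(N!)^2s\circ s^t=a\circ(b\circ b^t)\circ a^t .
$$
But $b\circ b^t$ lies in $A^N(J\times J)$, which is zero for $N>2g$.
\end{pf}

We need one case of the stability of finite dimensionality under
direct summands. The argument by triangular idempotents appears in
\cite{Vial}, where it is attributed to Gorchinskiy.

\begin{lemma}
\label{summand}
Every direct summand of
$P=M(C)\oplus(M(C)\otimes\LL)\oplus\LL^{\oplus\rho}$ is finite
dimensional.
\end{lemma}

\begin{pf}
Write $P=P_0\oplus\dots\oplus P_4$, the five terms being
$$
1,\qquad M_1(C),\qquad \LL^{\oplus(\rho+2)},\qquad
M_1(C)\otimes\LL,\qquad \LL^{\otimes2}.
$$
By Proposition \ref{curve}, $P_i$ has the parity of $i$. For $i<j$, a
morphism $P_i\to P_j$ is given by cycles of negative codimension, or
by a multiple of $[C]$ or $[C\times C]$ composed with $\pi$. In each
case it is zero.

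Thus every idempotent $e$ of $P$ is a triangular matrix, and its
diagonal part $d$ is an idempotent. The element $v=de+(1-d)(1-e)$ is
triangular with diagonal part $1$, hence invertible, and $ve=dv$. So
the image of $e$ is isomorphic to that of $d$, which is a sum of
direct summands of the $P_i$.
\end{pf}

\section{Surfaces with $p_g=0$}
\label{surfaces}

Let $X$ be a connected smooth projective surface over $k$ with
$p_g=0$. It has a model over an algebraically closed subfield
$k_0\subset k$ of finite transcendence degree over $\Q$. Fix an
embedding $k_0\subset\C$. We construct some cycles over $k_0$, and
keep the same names for them after any extension of $k_0$.

Let $\iota:C\to X$ be a smooth hyperplane section, and let
$\delta_{r,s}\in H^r(X)\otimes H^s(X)$ be the K\"unneth components of
the diagonal. By (b), the Hodge class $\delta_{3,1}+\delta_{4,0}$ lies
in the image of
$$
(\iota\times1)_*:H^2(C\times X)\to H^4(X\times X).
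$$
By (a), it is the class of $B=(\iota\times1)_*\beta$ for some
$\beta\in A^1(C\times X)$. The class of $B^t$ is then
$\delta_{1,3}+\delta_{0,4}$. Since $p_g=0$, the space $H^2(X)$ has an
orthogonal basis of divisor classes $D_1,\dots,D_\rho$. Put
\begin{equation}
\label{gamma}
\gamma=B+B^t+\sum_{r=1}^{\rho}\frac{D_r\times D_r}{\deg(D_r^2)},
\qquad \eps=\Delta_X-\gamma .
\end{equation}
Then $\eps$ is homologically trivial and $\eps^t=\eps$.

\begin{lemma}
\label{divisor}
Let $Y$ be a connected smooth projective variety. If
$R\in A^2(Y\times X)$ vanishes on the generic fibre of
$Y\times X\to Y$, then $\eps^2\circ R=0$.
\end{lemma}

\begin{pf}
By localization, $R$ is supported on $E\times X$ for a divisor $E$ of
$Y$. Let $j:\tilde E\to Y$ be a resolution of $E$. Then
$R=(j\times1)_*\alpha$ with $\alpha\in A^1(\tilde E\times X)$, and
$\eps^2\circ R=(j\times1)_*(\eps^2\circ\alpha)$. The correspondence
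$id_{\tilde E}\otimes\eps$ is homologically trivial. By (c), it sends
$\alpha$ into $Pic^0(\tilde E\times X)\otimes\Q$, and it kills that
group. So $\eps^2\circ\alpha=0$.
\end{pf}

The next proposition is modelled on Mumford's argument \cite{Mum}. He
uses that the top power of the $2$-form $\sum_i\omega(x_i)$ on $X^N$
cannot come from a variety of smaller dimension. We replace the form
$\omega$ by the correspondence $\eps^2$. The use of a generic point
is that of \cite{BS}. For sums over matchings in the Chow ring of a
power of a surface, compare \cite{Yin}.

\begin{proposition}
\label{key}
Let $\Omega\supset k_0$ be a universal domain. If $A^2(X_\Omega)_0$
is finite dimensional, then $\eps$ is nilpotent.
\end{proposition}

\begin{pf}
We work over $k_0$. Let $n$ be as in the definition of finite
dimensionality, and put $N=2n+1$ and $f=\eps^2$. Fix $o\in X(k_0)$,
and choose a point $(\xi_1,\dots,\xi_N)\in X^N(\Omega)$ which is
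generic over $k_0$. There are $a_j,b_j\in X(\Omega)$ with
\begin{equation}
\label{relation}
\sum_{i=1}^N\xi_i=No+\sum_{j=1}^n(a_j-b_j)
\qquad\text{in }A^2(X_\Omega).
\end{equation}
Let $Y$ be a resolution of the closure over $k_0$ of the point
$(\xi,a,b)$ in $X^N\times X^{2n}$. It has projections $p:Y\to X^N$
and $q:Y\to X^{2n}$, and $p$ is surjective.

The two sides of (\ref{relation}) are fibres of the evident cycles
$$
U=\sum_i\Delta_X(x_i,y)\in A^2(X^N\times X),\qquad
V\in A^2(X^{2n}\times X).
$$
By (d), $p^*U-q^*V$ vanishes on the generic fibre over $Y$. So Lemma
\ref{divisor} gives
\begin{equation}
\label{descent}
p^*F=q^*G,\qquad\text{where}\quad
F(y)=\sum_{i=1}^Nf(x_i,y),\quad G=f\circ V .
\end{equation}

Consider the intersection product of $2N$ factors
$$
\Phi=F(y_0)\,F(y_1)^2\cdots F(y_{N-1})^2\,F(y_N)
$$
on $X^N\times X^{N+1}$. Let $\Psi$ be the same expression in $G$, on
$X^{2n}\times X^{N+1}$. By (\ref{descent}), $p^*\Phi=q^*\Psi$. Choose
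a $2N$-dimensional cycle $\eta$ on $Y$ with $p_*\eta=[X^N]$. Then
$q_*\eta=0$, because $\dim X^{2n}=4n<2N$. The projection formula
gives, on $X^{N+1}$,
\begin{equation}
\label{zero}
\int_{X^N}\Phi=\int_Y\eta\cdot p^*\Phi=\int_Y\eta\cdot q^*\Psi
=\int_{X^{2n}}q_*\eta\cdot\Psi=0 .
\end{equation}

Now integrate (\ref{zero}) over $y_1,\dots,y_{N-1}$, and expand
$\Phi$. Each term is a graph with $2N$ edges $f(x_i,y_j)$. The edges
need no orientation, as $f^t=f$. The vertices $y_0$ and $y_N$ have
valence $1$, and the other $y_j$ have valence $2$.

If some $x_i$ has valence $0$, the term is zero because
$\int_X1=0$. If some $x_i$ has valence $1$, the term is zero because
$\int f(x,y)\,dx$ is a homologically trivial element of $A^0(X)$.
There are $2N$ edges and $N$ vertices $x_i$, so in every other term
all the $x_i$ have valence $2$.

Such a graph is a disjoint union of a path from $y_0$ to $y_N$ and
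some circuits. If there is a circuit, the term is zero by
(\ref{circuit}). If there is none, the term is $f^{2N}(y_0,y_N)$ by
(\ref{path}). This last case occurs, for instance for the path
$y_0,x_1,y_1,\dots,x_N,y_N$. Hence a positive multiple of $f^{2N}$ is
zero, and $\eps^{4N}=0$.
\end{pf}

\begin{theorem}
\label{main}
Let $X$ be a connected smooth projective surface with $p_g=0$ over an
algebraically closed field $k$ of characteristic $0$. Let
$\Omega\supseteq k$ be a universal domain; one may take $\Omega=k$ if
$k$ is one. The following are equivalent:
\begin{enumerate}
\item[(i)] the motive $M(X)$ is finite dimensional;
\item[(ii)] the group $A^2(X_\Omega)_0$ is finite dimensional;
\item[(iii)] $T(X_\Omega)=0$;
\item[(iv)] the endomorphism $\gamma$ of $M(X)$ defined in
{\rm (\ref{gamma})} is invertible.
\end{enumerate}
When they hold, $T(X)=0$ and $A^2(X)_0$ is finite dimensional over $k$
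as well.
\end{theorem}

\begin{pf}
(i)$\Rightarrow$(iv) is Corollary \ref{unit}.

(ii)$\Rightarrow$(iv) is Proposition \ref{key}, since
$\gamma=1-\eps$.

(iv)$\Rightarrow$(i). The correspondence $B=\beta\circ\iota^*$ factors
through $M(C)$, its transpose $B^t=\iota_*\circ\beta^t$ factors
through $M(C)\otimes\LL$, and each $D_r\times D_r$ factors through
$\LL$. So $\gamma$ factors through the motive $P$ of Lemma
\ref{summand}. As $\gamma$ is invertible, $M(X)$ is a direct summand
of $P$, and that lemma applies.

The two remaining implications work over any algebraically closed
field containing $k$, which also proves the last assertion.

(iv)$\Rightarrow$(iii). Let $z$ be in the Albanese kernel. The
correspondences $B$ and $D_r\times D_r$ kill all $0$-cycles, so
$\gamma_*z=\iota_*\beta^t_*z$. An integral multiple of $\beta^t$
defines a morphism $X\to J(C)$ by $x\mapsto\beta^t_*(x-o)$. This
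morphism factors through $Alb(X)$, so $\beta^t_*z=0$. Thus
$\gamma_*z=0$, and $z=0$.

(iii)$\Rightarrow$(ii). By (b), every $0$-cycle of degree $0$ comes
from $J(C)\otimes\Q$. Since $J(C)$ is divisible, it comes from $J(C)$.
By Riemann--Roch, every element of $J(C)$ is a difference of two
effective divisors whose degree is the genus of $C$.
\end{pf}

\begin{remark}
\label{small}
(Small ground fields) {\rm For $k=\bar\Q$, the conjectures of Bloch
and Beilinson predict $T(X)=0$ for every surface, whatever its genus.
So a hypothesis on $k$-points alone is expected to carry no
information, and this is why $\Omega$ appears in (ii) and (iii). A
proof of Bloch's Conjecture for all complex surfaces with $p_g=0$ has
recently been announced in \cite{OAI}. It uses virtual localization on
Quot schemes, and it invokes \cite[Theorem 27]{GP} for its motivic
consequences. Granting that result, Proposition \ref{key} with
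$\Omega=\C$ shows that (i)--(iv) hold over every $k$. The converse
from $k$-points would then be true as well. We have made no use of
\cite{OAI}.}
\end{remark}

\begin{remark}
(Relations with Murre's Conjecture) {\rm Theorems 14 and 17 of
\cite{GP} are independent of Theorem \ref{main}. For completeness we
record short proofs. They are in substance those of Jannsen
\cite[\S5]{J}, and we claim no novelty for them. Here $k$ need not be
algebraically closed; Lemma \ref{nil} and Corollary \ref{unit} do not
use this assumption.

{\it If $M(X)$ is finite dimensional and the K\"unneth projectors are
algebraic, then $X$ has a Chow--K\"unneth decomposition, unique up to
isomorphism.} By the sign rule, $M_+$ has only even cohomology and
$M_-$ only odd cohomology. So the K\"unneth projectors form complete
orthogonal systems in $End(M_+)$ and $End(M_-)$ modulo homological
equivalence. By Lemma \ref{nil} these are quotients by nil ideals, so
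the systems lift. Given two Chow--K\"unneth decompositions $(\pi_i)$
and $(\pi'_i)$, the element $v=\sum\pi'_i\pi_i$ is invertible by
Corollary \ref{unit}, and $v\pi_i=\pi'_iv$.

{\it If $X$ has a Chow--K\"unneth decomposition, $m=1+\dim H^*(X)$, and
$X^m\times X^m$ satisfies Murre's Conjecture, then $M(X)$ is finite
dimensional.} Let $M_+$ and $M_-$ be the sums of the components of even
and of odd degree. Put $Y=X^m$ and $d=\dim Y$, and let $(\pi_s)$ be the
product decomposition of $Y$. Each of $\wedge^mM_+$ and $S^mM_-$ is cut
out of $M(Y)$ by a homologically trivial projector $e$. The induced
decomposition $(\Pi_r)$ of $Y\times Y$ acts by
$\Pi_re=\sum_{t-s=r-2d}\pi_te\pi_s$. Conditions (II) and (III) of
\cite[Conjecture 2]{GP} give $F^{d+1}A^d(Y\times Y)=0$, so $\Pi_re=0$
for $r>2d$. Condition (IV) gives $\Pi_{2d}e=0$. Hence
$e=\sum_{t<s}\pi_te\pi_s$ is a nilpotent projector, and $e=0$.}
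\end{remark}

\end{document}
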